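\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Lagrangian sections and discrete regularity]{Translation by
  Lagrangian sections and regularity in discrete mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  In this note, we give a short proof of a theorem of Marrero,
  Mart\'in de Diego, and Stern: on a Lagrangian submanifold of a
  symplectic groupoid, the source map is a local diffeomorphism
  exactly when the target map is. The proof rests on one observation.
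  Translation by a Lagrangian section of the source map preserves the
  symplectic form, and is therefore locally invertible, before the
  section is known to be a bisection. Only the definition of a
  symplectic groupoid is needed; we use neither the orthogonality of
  the source and target fibers, nor the dimension of the base, nor
  symplectic complements. The same translation shows that the
  discrete Hamiltonian flow is Poisson.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we give a simpler proof of the regularity theorem for
discrete mechanics on symplectic groupoids
\cite[Theorem~2.16]{MaMaSt2015}. A smooth map from a symplectic
manifold to itself that preserves the symplectic form is
automatically a local diffeomorphism. We show that the theorem follows
from this one fact, applied to a translation of the groupoid.

We begin with the origin of the theorem and the ingredients of its
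existing proof, so that the two arguments can be compared.

\subsection{Background}
A discrete Lagrangian $L \colon Q \times Q \to \mathbb{R}$ has two
discrete Legendre transforms, with values in $T^*Q$. Inverting one of
them advances the system by a time step, and inverting the other takes
it a step back \cite{MaWe2001}. Weinstein \cite{Weinstein1996} replaced
$Q \times Q$ by an arbitrary Lie groupoid and asked how the regularity
theory extends. Marrero, Mart\'in de Diego, and Mart\'inez
\cite[Theorem~4.13]{MaMaMa2006} settled this for unconstrained
Lagrangians.

Marrero, Mart\'in de Diego, and Stern \cite{MaMaSt2015} then took as
their data any Lagrangian submanifold $\Sigma$ of a symplectic groupoid
$G \rightrightarrows P$, a setting which includes constrained systems.
The Legendre transforms become the restrictions to $\Sigma$ of the
source map $\alpha$ and the target map $\beta$, and the theorem says
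that each is a local diffeomorphism if the other is. Their proof has
three ingredients:
\begin{enumerate}
\item the identity $(\ker T\alpha)^\omega = \ker T\beta$, quoted from
  the structure theory of symplectic groupoids
  \cite{CoDaWe1987,Mackenzie2005};
\item the consequence that these kernels, like $T\Sigma$, have half
  the dimension of $G$;
\item a lemma comparing the intersection of two subspaces with the
  intersection of their symplectic complements.
\end{enumerate}
One can shorten (2) and (3) by taking symplectic complements directly
in $T\Sigma \oplus \ker T\alpha = TG|_\Sigma$. This is the shortest
form of the earlier argument that we know, and it still requires a
proof that the fibers are orthogonal. The argument below dispenses
with all three ingredients.

The map that we use is classical. It is well known that translation by
a Lagrangian \emph{bisection} is symplectic, and that such a bisection
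induces a Poisson automorphism of the base; see Coste, Dazord, and
Weinstein \cite{CoDaWe1987} and Ge \cite{Ge1990}, or the more recent
accounts in \cite{FeLeMaMaVa2017,Cosserat2023} and
\cite[Section~3]{KuShSz2024}. For a bisection, however, the
invertibility of both $\alpha|_\Sigma$ and $\beta|_\Sigma$ is part of
the definition. Our contribution is to reverse the order of the
reasoning: the translation can be defined, and shown to preserve the
form, using only an inverse of $\alpha|_\Sigma$, and the invertibility
of $\beta|_\Sigma$ then follows. We have not found this argument in the
literature.

\subsection{Organization of the paper}
Section~\ref{sec:regularity} fixes the definitions and gives the
complete proof of the main result, Theorem~\ref{thm:main}. In
Section~\ref{sec:consequences}, we read off from the same proof the
Poisson property of the flow and an extension to forms of any degree.
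Appendix~\ref{app:rank}, on which nothing else depends, treats a
supplementary remark of \cite{MaMaSt2015} about singular points.

\section{Symplectic groupoids and regularity}
\label{sec:regularity}

\subsection{Lie groupoids and symplectic groupoids}
We follow the conventions of \cite{MaMaSt2015}. In a Lie groupoid
$G \rightrightarrows P$, the source and target
$\alpha, \beta \colon G \to P$ are submersions. The product $gh$ is
defined, and is smooth, on the manifold $G_2$ of pairs with
$\beta(g) = \alpha(h)$, and it satisfies $\alpha(gh) = \alpha(g)$ and
$\beta(gh) = \beta(h)$. The unit at $x \in P$ is written $\epsilon(x)$,
so that $\alpha(\epsilon(x)) = \beta(\epsilon(x)) = x$.

\begin{definition}
  A Lie groupoid $G \rightrightarrows P$ with a symplectic form
  $\omega$ on $G$ is a \emph{symplectic groupoid} if
  $\{ (g, h, gh) \mid (g,h) \in G_2 \}$ is a Lagrangian submanifold of
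  $(G, -\omega) \times (G, -\omega) \times (G, \omega)$.
\end{definition}

Suppose that $a, b \colon N \to G$ are smooth maps with
$\beta \circ a = \alpha \circ b$, and let $ab$ be their pointwise
product. The map $(a, b, ab)$ takes values in this Lagrangian
submanifold, so
\begin{equation}
  \label{eqn:multiplicative}
  (ab)^* \omega = a^* \omega + b^* \omega .
\end{equation}

\subsection{Translation by a Lagrangian section}
We can now prove the theorem, in its pointwise form.

\begin{theorem}[Marrero, Mart\'in de Diego, and Stern]
  \label{thm:main}
  Let $\Sigma$ be a Lagrangian submanifold of a symplectic groupoid
  $G \rightrightarrows P$, and let $\mu \in \Sigma$. Then
  $\alpha|_\Sigma \colon \Sigma \to P$ is a local diffeomorphism at
  $\mu$ if and only if $\beta|_\Sigma \colon \Sigma \to P$ is. In
  particular, if either map is a local diffeomorphism on all of
  $\Sigma$, then so is the other.
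\end{theorem}

\begin{proof}
  Let $\sigma \colon U \to \Sigma$ be a local inverse of
  $\alpha|_\Sigma$ at $\mu$, defined on an open neighborhood $U$ of
  $x = \alpha(\mu)$, and put
  $\phi = \beta \circ \sigma \colon U \to P$. Since
  $\alpha \circ \sigma = \mathrm{id}_U$, we may define
  \begin{equation*}
    r \colon \beta^{-1}(U) \to G, \qquad
    r(g) = g \, \sigma \bigl( \beta(g) \bigr) .
  \end{equation*}
  By \eqref{eqn:multiplicative} and $\sigma^* \omega = 0$, this map
  satisfies
  \begin{equation}
    \label{eqn:translation}
    r^* \omega = \omega + \beta^* \sigma^* \omega = \omega , \qquad
    \beta \circ r = \phi \circ \beta .
  \end{equation}
  As $\omega$ is nondegenerate, the first identity makes $Tr$
  injective, hence bijective, at every point. By the second,
  $\phi \circ \beta$ is then a submersion. The chain rule at
  $\epsilon(x)$ shows that $T_x \phi \colon T_x P \to T_{\phi(x)} P$ is
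  surjective, hence bijective. Therefore $\beta|_\Sigma$, which equals
  $\phi \circ \alpha|_\Sigma$ near $\mu$, is a local diffeomorphism at
  $\mu$.

  For the converse, interchange $\alpha$ with $\beta$ and reverse all
  products; this preserves \eqref{eqn:multiplicative}.
\end{proof}

\begin{example}
  Let $(M, \eta)$ be a symplectic manifold, and let $G$ be the pair
  groupoid $(M, -\eta) \times (M, \eta) \rightrightarrows M$. A
  Lagrangian section of $\alpha$ has the form
  $\sigma(x) = (x, \phi(x))$ with $\phi^* \eta = \eta$, and
  $r = \mathrm{id} \times \phi$. Thus the theorem reduces to the fact
  recalled at the start of the introduction.

  This example also shows that the word ``local'' cannot be dropped.
  Take $M = \mathbb{R}^2$, $\eta = \mathrm{d}q \wedge \mathrm{d}p$,
  and let $\Sigma$ be the graph of $\phi(q,p) = (e^q, e^{-q} p)$. Then
  $\alpha|_\Sigma$ is a global diffeomorphism, while the image of
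  $\beta|_\Sigma$ is a half-plane.
\end{example}

\section{Consequences of the proof}
\label{sec:consequences}

\subsection{The discrete Hamiltonian flow}
The base of a symplectic groupoid has a unique Poisson structure for
which $\beta$ is a Poisson map \cite{CoDaWe1987}. This fact was not
used above, but it is needed to state the next result. In
\cite{MaMaSt2015}, the result is deduced from Theorem~\ref{thm:main} by
means of coisotropic calculus, following \cite{Ge1990}. With
\eqref{eqn:translation} already in hand, the usual computation for
bisections gives it at once.

\begin{corollary}
  If $\alpha|_\Sigma$ or $\beta|_\Sigma$ is a local diffeomorphism,
  then each local branch $\phi$ of the discrete Hamiltonian flow
  $\beta|_\Sigma \circ (\alpha|_\Sigma)^{-1}$ is a local Poisson
  diffeomorphism.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, $\phi$ is a local diffeomorphism. The map
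  $r$ is a local symplectomorphism and $\beta$ is Poisson, so
  \eqref{eqn:translation} gives, for $f, h \in C^\infty(P)$,
  \begin{equation*}
    \{ f, h \} \circ \phi \circ \beta
    = \{ f \circ \beta \circ r , h \circ \beta \circ r \}
    = \{ f \circ \phi , h \circ \phi \} \circ \beta
  \end{equation*}
  on $\beta^{-1}(U)$. Since $\beta$ maps this set onto $U$, the map
  $\phi$ is Poisson.
\end{proof}

\subsection{Forms of arbitrary degree}
The proof of Theorem~\ref{thm:main} never uses that $\omega$ is closed
or has degree two, and it uses only that $\Sigma$ is isotropic.

\begin{corollary}
  \label{cor:general}
  Let $G \rightrightarrows P$ be a Lie groupoid, and let $\omega$ be a
  $k$-form on $G$, $k \geq 1$, with values in a finite-dimensional
  vector space. Suppose that $\omega$ satisfies
  \eqref{eqn:multiplicative}, and that $\iota_v \omega = 0$ only for
  $v = 0$. Then the conclusion of Theorem~\ref{thm:main} holds for
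  every submanifold $\Sigma \subset G$ on which $\omega$ pulls back to
  zero.
\end{corollary}

\begin{proof}
  The identities \eqref{eqn:translation} hold as before. If
  $Tr(v) = 0$, then $\iota_v \omega = \iota_v r^* \omega = 0$, so
  $v = 0$. The rest of the proof is unchanged.
\end{proof}

\begin{remark}
  This covers multisymplectic groupoids \cite{BuCaIg2013} and
  poly-symplectic groupoids \cite{Martinez2014}, where the fibers need
  not have half the dimension of $G$. For instance, take
  $T^*Q \oplus T^*Q \rightrightarrows Q$, with fiberwise addition and
  the pair of canonical $2$-forms.
\end{remark}

\section{Conclusion}

\subsection{Summary of results}
The equivalence of forward and backward regularity follows from a
single use of the multiplicativity of $\omega$, together with the chain
rule and the inverse function theorem. The two identities
\eqref{eqn:translation} which prove it also show that the flow is
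Poisson.

\subsection{Future directions}
Nondegeneracy entered the proof only to make $Tr$ injective. For a
degenerate multiplicative form, \eqref{eqn:translation} still gives
$\ker Tr \subset \ker \omega$. It is natural to ask what this implies
for discrete dynamics on presymplectic groupoids.

\appendix

\section{Ranks at singular points}
\label{app:rank}

It is observed in \cite[Remark~2.17]{MaMaSt2015} that the two Legendre
transforms have kernels of equal dimension even where they are
singular. This is not part of the theorem, but we include a proof for
completeness. Here the method is essentially that of
\cite{MaMaSt2015}, with the required orthogonality derived directly
from \eqref{eqn:multiplicative}.

\begin{proposition}
  If $\Sigma$ is a Lagrangian submanifold of a symplectic groupoid,
  then $\rank T_\mu (\alpha|_\Sigma) = \rank T_\mu (\beta|_\Sigma)$
  for every $\mu \in \Sigma$.
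\end{proposition}

\begin{proof}
  Write $\dim G = 2d$, so that $\dim \Sigma = d$. The graph of
  multiplication has dimension $4d - \dim P$, and this equals $3d$
  because the graph is Lagrangian. Hence $\dim P = d$.

  Let $v \in \ker T_\mu (\beta|_\Sigma)$ and
  $w \in \ker T_\mu \alpha$. Choose a curve $g(s)$ in the
  $\beta$-fiber of $\mu$ and a curve $h(t)$ in its $\alpha$-fiber,
  both starting at $\mu$, with initial velocities $v$ and $w$. The map
  $F(s,t) = g(s) \bigl( \mu^{-1} h(t) \bigr)$ satisfies
  $F(s,0) = g(s)$ and $F(0,t) = h(t)$. Each of its two factors depends
  on a single variable, so \eqref{eqn:multiplicative} gives
  $F^* \omega = 0$, and thus $\omega(v,w) = 0$.

  Since also $v \in T_\mu \Sigma$, the covector $\iota_v \omega$
  annihilates $T_\mu \Sigma + \ker T_\mu \alpha$. This subspace has
  codimension $d - \rank T_\mu (\alpha|_\Sigma)$, because $\alpha$ is
  a submersion. As $v \mapsto \iota_v \omega$ is injective,
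  \begin{equation*}
    d - \rank T_\mu (\beta|_\Sigma)
    = \dim \ker T_\mu (\beta|_\Sigma)
    \leq d - \rank T_\mu (\alpha|_\Sigma) .
  \end{equation*}
  Interchanging $\alpha$ with $\beta$ and reversing products gives the
  opposite inequality.
\end{proof}

\end{document}
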